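\documentclass[12pt,a4paper,fleqn]{article}
\usepackage[hmargin=25mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}

\title{Finite cycle Gibbs measures on permutations of $\Zd$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Armend\'ariz, Ferrari, Groisman and Leonardi proved that, above an explicit temperature $\alpha^*$, random permutations of $\Zd$ with a strictly convex jump potential have exactly one Gibbs measure carried by permutations with finite cycles. This measure is ergodic, and it is the almost sure limit of a coupled family of finite volume permutations. We give a short self-contained proof on the whole range $\alpha>\alpha^*$. The probabilities of the possible cycles through a site add up to one, and this identity turns out to be a contraction for the influence of distant sites. The coupling is then obtained by drawing one cycle at a time. No Markov process, percolation estimate, cluster expansion or tightness argument is needed.
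\end{abstract}

\section{Introduction}

In Feynman's picture of the Bose gas \cite{Feynman}, particles exchange positions along the cycles of a random permutation. A lattice version of this picture keeps only the permutation and penalizes its jumps. Fix a strictly convex potential $V$ with $V(0)=0$, a temperature $\alpha>0$ and a finite set $\Lambda\subset\Zd$. A permutation $\sigma$ of $\Zd$ that fixes all sites outside $\Lambda$ receives the probability
\begin{equation}\label{eq:G}
G_\Lambda(\sigma):=\frac{e^{-\alpha H_\Lambda(\sigma)}}{Z_\Lambda},
\qquad H_\Lambda(\sigma):=\sum_{x\in\Lambda}V(\sigma(x)-x),
\end{equation}
where the partition function $Z_\Lambda$ makes the total mass one. Armend\'ariz, Ferrari, Groisman and Leonardi \cite{AFGL} identified the thermodynamic limit of these measures for $\alpha$ above a threshold $\alpha^*(V)$. This article gives a simpler proof of their theorem.

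\paragraph{Results} The three theorems below are those of \cite{AFGL}. No result of that paper is used to prove them.

\emph{Identity boundary conditions.} Theorem \ref{t1} is the main one. For $\alpha>\alpha^*(V)$, the measures $G_\Lambda$ can be coupled so as to converge almost surely. The limit is an ergodic Gibbs measure with mean jump $0$, and no other Gibbs measure has only finite cycles.

\emph{Shift boundary conditions and Gaussian potential.} Theorems \ref{t2} and \ref{t3} deal with the boundary condition $x\mapsto x+v$. They follow from Theorem \ref{t1} by a change of variables.

\paragraph{Approach} The proof in \cite{AFGL} uses the method of Fern\'andez, Ferrari and Garcia \cite{FFG}. It builds a stationary birth and death process of cycles from a space-time Poisson process, and dominates the clans of ancestors of the cycles by a multitype branching process. We work instead with the ratios $Z_{\Lambda\setminus A}/Z_\Lambda$. Being probabilities, they lie in $[0,1]$, so the error in a product of ratios is at most the sum of the errors in the factors. Let $\delta$ be the largest effect that arbitrarily remote changes of $\Lambda$ can have on $Z_{\Lambda\setminus\{0\}}/Z_\Lambda$. Splitting according to the cycle through the origin gives $\delta\le\beta\delta$, where $\beta<1$ is the very constant that defines $\alpha^*(V)$. Hence $\delta=0$. This is the only place where $\beta$ has to be small.

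\paragraph{Background and further prospects} Gandolfo, Ruiz and Ueltschi \cite{GRU} showed that cycles are finite at high temperature for the Gaussian potential. Betz \cite{Betz} gave a tightness criterion valid at all temperatures, and Biskup and Richthammer \cite{BR} classified the Gibbs measures in dimension one. After \cite{AFGL}, Armend\'ariz, Ferrari and Frevenza \cite{AFF} proved existence and uniqueness over dilute random point sets, using finite volume loss networks, domination by a Poisson gas of cycles and tightness. Betz and Taggi \cite{BT} obtained decay of correlations for nearest neighbor permutations at large $\alpha$ by an iterative sampling procedure.

\emph{Sources of the method.} Identity \eqref{eq:sum} below underlies the equations of Gruber and Kunz \cite{GK} for polymer gases. It is also the basis of the inductive argument of Bissacot, Fern\'andez and Procacci \cite{BFP}. Those works allow complex weights, and in the notation of Section \ref{s2} they require $\sum_{\gamma\ni0,|\gamma|\ge2}w(\gamma)e^{a|\gamma|}\le e^a-1$ for some $a>0$. Since $e^{an}\ge 2n(e^a-1)$ for $n\ge2$, this forces $\beta\le1/2$, so their criterion does not yield Theorem \ref{t1}. Contracting a recursion for probabilities is the idea of the correlation decay method: see Weitz \cite{Weitz}, Bayati et al.\ \cite{BGKNT} for matchings, and Song, Yin and Zhao \cite{SYZ} for matchings in hypergraphs with bounded edge size. Our coupling is a discrete form of the Skorokhod representation \cite{BD}. Conditioning on the cycles that leave a box appears in \cite{AFF,BT}, and the passage from uniqueness to mixing is standard \cite{Georgii}. What is new here is the observation that the crudest contraction estimate already reaches $\beta<1$, for cycles of unbounded length and range, and that the whole theorem follows from it.

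\emph{What the loss network adds.} The construction of \cite{AFGL} commutes with translations and also describes a dynamics. These features are not part of the theorem, and our coupling does not have them.

\paragraph{Organization of the article} Section \ref{s2} fixes the notation and states the theorems. Section \ref{s3} contains the contraction and the coupling, and Section \ref{s4} deduces the theorems. Section \ref{s5} bounds $\alpha^*$ in the Gaussian case and notes that the hypothesis can be weakened.

\section{Notation and Results}\label{s2}

Let $S$ be the set of permutations of $\Zd$, with the topology of pointwise convergence. For $\Lambda\subseteq\Zd$, let $S_\Lambda$ consist of those that fix every site outside $\Lambda$, and let $\cF_\Lambda$ be the sigma-algebra generated by $(\sigma(x):x\in\Lambda)$. A function is \emph{local} if it is bounded and $\cF_B$-measurable for some finite $B$. Put $Q_n:=\{-n,\dots,n\}^d$. Subsets of $\Zd$ carry the topology of pointwise convergence of indicator functions. Thus $\Lambda\to\Zd$ means that $\Lambda$ eventually contains each $Q_n$; no monotonicity is required. Write $\tau_v(x):=x+v$. Ergodicity refers to the translations $\theta_z\sigma:=\tau_z\sigma\tau_{-z}$, and the \emph{mean jump} of a translation invariant measure is the expectation of $\sigma(0)$.

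A \emph{potential} is the restriction to $\Zd$ of a function $V:\R^d\to\R\cup\{+\infty\}$ with $V(0)=0$ that is convex, and strictly so where it is finite. We do not need the condition $V\ge0$ of \cite{AFGL}. Strictness can be dropped too, see Remark \ref{r:convex}.

For finite $\Lambda$ and $\xi\in S$, the \emph{specification} $G_{\Lambda|\xi}$ is the probability proportional to $e^{-\alpha H_\Lambda}$ on the finite set
\begin{equation}\label{eq:spec}
S_{\Lambda|\xi}:=\{\sigma\in S:\sigma=\xi\text{ outside }\Lambda\}=\{\xi\pi:\pi\in S_\Lambda\}.
\end{equation}
If $H_\Lambda=+\infty$ on this whole set, put $G_{\Lambda|\xi}:=0$. A probability $\mu$ on $S$ is \emph{Gibbs} if, for each finite $\Lambda$, the kernel $G_{\Lambda|\cdot}$ is its conditional law given $\cF_{\Lambda^c}$. Equivalently,
\begin{equation}\label{eq:dlr}
\mu f=\int\mu(d\xi)\,G_{\Lambda|\xi}f\qquad\text{for all finite $\Lambda$ and local $f$.}
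\end{equation}

A \emph{finite cycle} $\gamma$ is a cyclically ordered list of $|\gamma|\ge1$ distinct sites. Its support is denoted by $\{\gamma\}$, the successor of $x$ by $\gamma(x)$, and $\gamma\ni x$ means $x\in\{\gamma\}$. Unlike \cite{AFGL}, we count fixed points as cycles of length one. We write $\gamma\in\sigma$ if $\sigma$ agrees with $\gamma$ on $\{\gamma\}$, and call $\sigma$ \emph{finite-cycle} if all its orbits are finite. The energy and the weight of $\gamma$ are
\[
H(\gamma):=\sum_{x\in\{\gamma\}}V(\gamma(x)-x),\qquad w(\gamma):=e^{-\alpha H(\gamma)}.
\]
Fixed points have weight $1$. The jumps of a cycle add up to zero, so $H(\gamma)\ge0$ by Jensen's inequality. Set
\begin{equation}\label{eq:beta}
\beta=\beta(V,\alpha):=\sum_{\gamma\ni0,\ |\gamma|\ge2}|\gamma|\,w(\gamma),
\qquad \alpha^*(V):=\inf\{\alpha>0:\beta(V,\alpha)<1\}.
\end{equation}
As $\beta$ is nonincreasing in $\alpha$, we have $\beta<1$ whenever $\alpha>\alpha^*(V)$.

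\begin{theorem}\label{t1}
Identity boundary conditions.

\noindent Let $V$ be a potential with $\alpha^*(V)<\infty$, and let $\alpha>\alpha^*(V)$. There are random permutations $\zeta_\Lambda\in S_\Lambda$, $\Lambda\subseteq\Zd$, on a common probability space, with the following properties. Let $\mu$ be the law of $\zeta_\Zd$.

\noindent (i) If $\Lambda$ is finite, $\zeta_\Lambda$ has law $G_\Lambda$.

\noindent (ii) Almost surely, $\zeta_\Lambda(x)\to\zeta_\Zd(x)$ for every $x$ as $\Lambda\to\Zd$. In particular $G_\Lambda\to\mu$ weakly.

\noindent (iii) The measure $\mu$ is Gibbs, translation invariant and ergodic, and its mean jump is $0$.

\noindent (iv) The measure $\mu$ is carried by finite-cycle permutations, and it is the only Gibbs measure with this property.
\end{theorem}

For $v\in\Zd$ with $V(v)<\infty$, define the potential $V_v(y):=V(y+v)-V(v)$ and the threshold $\alpha^*_v(V):=\alpha^*(V_v)$.

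\begin{theorem}\label{t2}
Shift boundary conditions.

\noindent Let $\alpha>\alpha_v^*(V)$, and let $(\zeta_{\Lambda,v})$ be the family given by Theorem \ref{t1} for $V_v$. For finite $\Lambda$, the law of $\tau_v\zeta_{\Lambda,v}$ is $G_{\Lambda|\tau_v}$. As $\Lambda\to\Zd$, these permutations converge almost surely to $\tau_v\zeta_{\Zd,v}$. The law $\mu_v$ of the limit is an ergodic Gibbs measure for $V$ with mean jump $v$. It is the only Gibbs measure under which $\tau_{-v}\sigma$ is almost surely finite-cycle.
\end{theorem}

\begin{theorem}\label{t3}
The Gaussian case.

\noindent If $V=\|\cdot\|^2$, then $\alpha_v^*(V)=\alpha^*(V)\le(1.44504^{1/d}-1)^{-2}$ for every $v$, and Theorem \ref{t2} holds with $\zeta_{\Lambda,v}=\zeta_\Lambda$.
\end{theorem}

\subsection{Sketch of the proofs}

Under $G_\Lambda$, the cycle through a given site is $\gamma$ with probability $w(\gamma)Z_{\Lambda\setminus\{\gamma\}}/Z_\Lambda$. Lemma \ref{l:main} shows that this number is a uniformly continuous function of $\Lambda$, so it makes sense for infinite $\Lambda$ as well. We can therefore draw a cycle, remove its sites and repeat, in any volume. Using the same uniform random variables in all volumes gives (i) and (ii), and the limit has finite cycles by construction. For uniqueness, any finite-cycle Gibbs measure looks locally like $G_D$ for a large random set $D$, so (ii) identifies it. Uniqueness in turn gives ergodicity.

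\section{Drawing one cycle at a time}\label{s3}

Throughout this section $\beta<1$.

\paragraph{Ratios of partition functions} For finite $\Lambda,A\subset\Zd$, with $Z_\emptyset=1$, define
\[
q_\Lambda(A):=\one\{A\subseteq\Lambda\}\,\frac{Z_{\Lambda\setminus A}}{Z_\Lambda}.
\]
If $A\subseteq\Lambda$, this is the $G_\Lambda$-probability that all sites of $A$ are fixed. So $0\le q_\Lambda(A)\le1$. Moreover,
\begin{align}
&q_\Lambda(A\cup B)=q_\Lambda(A)\,q_{\Lambda\setminus A}(B)\qquad\text{if }A\cap B=\emptyset,\label{eq:prod}\\
&\sum_{\gamma\ni x}w(\gamma)\,q_\Lambda(\{\gamma\})=\one\{x\in\Lambda\}.\label{eq:sum}
\end{align}
The first identity is immediate. The second holds because $w(\gamma)q_\Lambda(\{\gamma\})=G_\Lambda(\gamma\in\sigma)$ when $\{\gamma\}\subseteq\Lambda$, and $x$ lies on exactly one cycle.

\begin{lemma}\label{l:main}
For each finite $A$, the map $\Lambda\mapsto q_\Lambda(A)$ extends continuously to all subsets of $\Zd$. The extension vanishes unless $A\subseteq\Lambda$, and it satisfies \eqref{eq:sum}.
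\end{lemma}

\begin{proof}
Let
\[
\delta_n(A):=\sup\big\{|q_\Lambda(A)-q_{\Lambda'}(A)|:\ \Lambda,\Lambda'\text{ finite},\ \Lambda\cap Q_n=\Lambda'\cap Q_n\big\}.
\]
These numbers decrease to a limit $\delta(A)\in[0,1]$. By translation invariance, $\delta(\{x\})$ has the same value $\delta$ for all $x$, since each translate of a box lies in a larger box.

If $\Lambda$ and $\Lambda'$ agree in $Q_n$, so do $\Lambda\setminus A$ and $\Lambda'\setminus A$. Both factors in \eqref{eq:prod} lie in $[0,1]$, so $\delta_n(A\cup B)\le\delta_n(A)+\delta_n(B)$ for disjoint $A,B$. Hence
\[
\delta(A)\le|A|\,\delta .
\]
Now write \eqref{eq:sum} at $x=0$ for $\Lambda$ and for $\Lambda'$, subtract, and isolate the term of the fixed point. This gives
\[
\delta_n(\{0\})\le\sum_{\gamma\ni0,\ |\gamma|\ge2}w(\gamma)\,\delta_n(\{\gamma\}).
\]
The weights are summable, so dominated convergence yields
\begin{equation}\label{eq:contraction}
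\delta\le\sum_{\gamma\ni0,\ |\gamma|\ge2}w(\gamma)\,|\gamma|\,\delta=\beta\delta .
\end{equation}
Therefore $\delta=0$, and $\delta(A)=0$ for every $A$. In other words, $\Lambda\mapsto q_\Lambda(A)$ is uniformly continuous on finite sets, and $q_\Lambda(A):=\lim_nq_{\Lambda\cap Q_n}(A)$ is its continuous extension. Identity \eqref{eq:sum} passes to the limit by dominated convergence.
\end{proof}

\paragraph{The coupling} Enumerate the sites as $x_1,x_2,\dots$, and fix also an enumeration of the finite cycles. Let $x\in D\subseteq\Zd$. By \eqref{eq:sum} we can partition $[0,1)$ into consecutive half-open intervals
\[
J_{D,x}(\gamma),\ \gamma\ni x,\qquad\text{of lengths }w(\gamma)\,q_D(\{\gamma\}),
\]
placed in the order of the enumeration. Each endpoint is a finite sum of lengths, so it is continuous in $D$.

Let $U_1,U_2,\dots$ be independent and uniform on $[0,1)$. Given $\Lambda\subseteq\Zd$, start from $D=\Lambda$ and perform the following step for $k=1,2,\dots$
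\begin{quote}
If $x_k\notin D$, do nothing. If $x_k\in D$, select the cycle $\gamma\ni x_k$ for which $U_k\in J_{D,x_k}(\gamma)$, and remove its sites from $D$.
\end{quote}
A selected cycle has an interval of positive length, so it lies in the current set $D$. Thus the supports of the selected cycles partition $\Lambda$, and these cycles form a finite-cycle permutation $\zeta_\Lambda\in S_\Lambda$. The first $k$ steps determine $\zeta_\Lambda(x_k)$.

\begin{proposition}\label{p:coupling}
The family $(\zeta_\Lambda)$ satisfies (i) and (ii) of Theorem \ref{t1}.
\end{proposition}

\begin{proof}
(i) Let $\Lambda$ be finite and $\sigma\in S_\Lambda$. List the cycles of $\sigma$ in $\Lambda$ as $\gamma_1,\dots,\gamma_m$, in the order in which $x_1,x_2,\dots$ first meets them. Put $\Lambda_0:=\Lambda$ and $\Lambda_i:=\Lambda_{i-1}\setminus\{\gamma_i\}$. Then $\zeta_\Lambda=\sigma$ exactly when these cycles are selected in this order. Since $\Lambda_m=\emptyset$, this has probability
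\[
\prod_{i=1}^m w(\gamma_i)\frac{Z_{\Lambda_i}}{Z_{\Lambda_{i-1}}}=\frac{e^{-\alpha H_\Lambda(\sigma)}}{Z_\Lambda}=G_\Lambda(\sigma).
\]

(ii) There are countably many cofinite sets. So, almost surely, no $U_k$ is an endpoint of an interval $J_{D,x}(\gamma)$ with $D$ cofinite. On this event we show by induction on $k$ that, for all $\Lambda$ containing a large enough box, the first $k$ steps are the same for $\Lambda$ as for $\Zd$.

Suppose this holds for $k-1$, and let $A$ be the finite set of sites removed so far. If $x_k\in A$, both runs do nothing at step $k$. Otherwise $U_k$ is interior to some $J_{\Zd\setminus A,x_k}(\gamma)$. As $\Lambda\to\Zd$ we have $\Lambda\setminus A\to\Zd\setminus A$. By continuity of the endpoints, $U_k\in J_{\Lambda\setminus A,x_k}(\gamma)$ once $\Lambda$ contains a large enough box, and then both runs select $\gamma$.

This proves the almost sure convergence. Weak convergence follows by bounded convergence.
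\end{proof}

\section{Proofs of the main theorems}\label{s4}

\paragraph{Proof of Theorem \ref{t1}.} Proposition \ref{p:coupling} gives (i) and (ii), and $\mu$ is carried by finite-cycle permutations by construction. Local functions are continuous, so
\begin{equation}\label{eq:limit}
G_{\Lambda_n}f\to\mu f\qquad\text{for all local $f$ and all finite sets }\Lambda_n\to\Zd .
\end{equation}

\emph{Gibbs property.} Let $\Lambda$ be finite and $f$ local. By \eqref{eq:spec}, the function $g(\xi):=G_{\Lambda|\xi}f$ is local too. If $Q_n\supseteq\Lambda$, conditioning \eqref{eq:G} on the values outside $\Lambda$ gives $G_{Q_n}f=G_{Q_n}g$. By \eqref{eq:limit}, $\mu f=\mu g$, which is \eqref{eq:dlr}.

\emph{Uniqueness.} Let $\nu$ be a Gibbs measure carried by finite-cycle permutations. Let $D_n=D_n(\sigma)$ be the union of the orbits of $\sigma$ that are contained in $Q_n$. Then $D_n\to\Zd$ $\nu$-almost surely.

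For $D\subseteq Q_n$, the event $\{D_n=D\}$ says that $\sigma(D^c)=D^c$ and that no orbit is contained in $Q_n\setminus D$. It therefore belongs to $\cF_{D^c}$. For $\xi$ in this event we have $\xi(D)=D$, so $G_{D|\xi}$ and $G_D$ agree on $\cF_D$. Let $f$ be bounded and $\cF_B$-measurable, with $B$ finite. Apply the Gibbs property in each $D$ with $B\subseteq D\subseteq Q_n$, and sum over $D$:
\[
\int_{\{D_n\supseteq B\}}f\,d\nu=\int_{\{D_n\supseteq B\}}G_{D_n}f\,d\nu .
\]
The left side tends to $\nu f$. The right side tends to $\mu f$, by \eqref{eq:limit} and bounded convergence. Hence $\nu=\mu$.

\emph{Ergodicity.} The translation $\theta_z$ maps $G_{Q_n}$ to $G_{Q_n+z}$, so $\mu$ is translation invariant by \eqref{eq:limit}. Let $T\in\bigcap_n\cF_{Q_n^c}$ with $\mu(T)>0$. Then $\mu(\cdot\,|\,T)$ is again a Gibbs measure carried by finite-cycle permutations. By uniqueness it equals $\mu$, so $\mu(T)=1$. If $f,g$ are local, $g\circ\theta_z$ is $\cF_{Q_n^c}$-measurable for large $z$, and therefore
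\[
\limsup_{\|z\|\to\infty}\big|\mu(f\cdot g\circ\theta_z)-\mu f\,\mu g\big|\le\|g\|_\infty\int\big|\mu(f\,|\,\cF_{Q_n^c})-\mu f\big|\,d\mu .
\]
Since the tail is trivial, the right side tends to $0$ as $n\to\infty$ by the backward martingale theorem. So $\mu$ is mixing, and hence ergodic.

\emph{Mean jump.} By \eqref{eq:limit}, $\mu(\gamma\in\sigma)\le w(\gamma)$. Lemma \ref{l:jump} below then shows that $\sigma(0)$ is integrable, with mean $\sum_{\gamma\ni0}\gamma(0)\,\mu(\gamma\in\sigma)$. Group the terms into translation classes. The translates of $\gamma$ through the origin are the distinct cycles $\gamma-x$, $x\in\{\gamma\}$. They have equal probabilities, and their jumps at the origin add up to $\sum_{x\in\{\gamma\}}(\gamma(x)-x)=0$. So the mean is $0$. \qed

\begin{lemma}\label{l:jump}
If $\alpha>\alpha^*(V)$, then $\sum_{\gamma\ni0}\|\gamma(0)\|\,w(\gamma)<\infty$.
\end{lemma}

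\begin{proof}
The set $K:=\{z\in\R^d:V(z)+V(-z)\le1\}$ is convex and symmetric. If it were unbounded it would contain a line, on which $V(z)+V(-z)$ would be strictly convex and bounded above, which is impossible. So $K$ lies in a ball of some radius $R$ about the origin.

Let $\gamma\ni0$ have finite energy and jumps $y_1=\gamma(0),y_2,\dots,y_{|\gamma|}$. Put $m:=|\gamma|+H(\gamma)$. Since $-y_1=\sum_{i\ge2}y_i$, $m\ge|\gamma|$ and $V(0)=0$, convexity gives
\begin{equation}\label{eq:jensen}
V(y_1/m)+V(-y_1/m)\le\frac1mV(y_1)+\frac1m\sum_{i\ge2}V(y_i)=\frac{H(\gamma)}m\le1 .
\end{equation}
Hence $\|\gamma(0)\|\le R\,(|\gamma|+H(\gamma))$. Choose $\varepsilon>0$ with $\alpha-\varepsilon>\alpha^*(V)$. As $H\le e^{\varepsilon H}/\varepsilon$, the sum is at most $R\,\beta(V,\alpha)+R\,\beta(V,\alpha-\varepsilon)/\varepsilon<\infty$.
\end{proof}

\begin{remark}\label{r:convex}
Strictness was used only to bound $K$. It can be avoided, so the theorem does not depend on how strict convexity is read on a lattice. Let $V$ be merely convex, and replace $K$ by $K\cap L$, where $L$ is the linear span of the jumps of the cycles of finite energy. By \eqref{eq:jensen}, this set has nonempty interior in $L$. It contains finitely many points of $\Zd$, because each such $z\ne0$ gives a cycle $(0,z)$ of weight at least $e^{-\alpha}$, and $\beta<\infty$. If it were unbounded, it would have infinite volume in $L$. By Minkowski's theorem, a symmetric convex set of infinite volume contains a nonzero point of every full-rank lattice. Applying this to $N(L\cap\Zd)$ for large $N$ gives a contradiction.
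\end{remark}

\paragraph{Proof of Theorem \ref{t2}.} The homeomorphism $\sigma\mapsto\tau_v\sigma$ preserves each $\cF_\Lambda$, commutes with translations, adds $v$ to every jump, and sends $S_{\Lambda|\xi}$ onto $S_{\Lambda|\tau_v\xi}$. The energy in $\Lambda$ of $\tau_v\sigma$ for $V$ differs from that of $\sigma$ for $V_v$ by the constant $|\Lambda|V(v)$. So this map carries the specifications of $V_v$ to those of $V$, and is a bijection between their Gibbs measures. Now apply Theorem \ref{t1} to $V_v$. \qed

\paragraph{Proof of Theorem \ref{t3}.} Here $V_v(y)=V(y)+2v\cdot y$, and the linear term sums to zero along any cycle. So $V_v$ and $V$ have the same cycle weights. The threshold and the coupling depend only on these weights. The numerical bound is \eqref{eq:gauss} below. \qed

\section{Bounds on $\alpha^*(V)$}\label{s5}

\paragraph{The Gaussian potential} We use the path counting of \cite{GRU,AFGL}. Let $\rho:=\sum_{y\ne0}e^{-\alpha V(y)}$. A cycle through the origin is determined by its sequence of jumps, so
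\[
\beta\le\sum_{n\ge2}n\rho^n=\frac{\rho}{(1-\rho)^2}-\rho\qquad(\rho<1).
\]
The right side is less than $1$ when $\rho^3-\rho^2-2\rho+1>0$, which holds for $\rho\le0.44504$. Let $V=\|\cdot\|^2$ and $\kappa:=1.44504^{1/d}-1<1/2$. Then
\[
1+\rho=\Big(\sum_{k\in\Z}e^{-\alpha k^2}\Big)^d\le\Big(1+\frac2{e^\alpha-1}\Big)^d,
\]
and this is at most $1.44504$ once $e^\alpha\ge1+2/\kappa$. Therefore
\begin{equation}\label{eq:gauss}
\alpha^*(\|\cdot\|^2)\le\log(1+2/\kappa)\le2/\kappa\le\kappa^{-2}.
\end{equation}

\paragraph{A weaker hypothesis} Theorem \ref{t1} remains true if $|\gamma|$ is replaced by $|\gamma|-1$ in the definition \eqref{eq:beta} of the threshold. Indeed, for finite $\Lambda\ni0$, identities \eqref{eq:prod} and \eqref{eq:sum} give
\[
\frac1{q_\Lambda(\{0\})}=1+\sum_{\gamma\ni0,\ |\gamma|\ge2}w(\gamma)\,q_{\Lambda\setminus\{0\}}\big(\{\gamma\}\setminus\{0\}\big).
\]
Since $t\mapsto1/t$ is $1$-Lipschitz on $[1,\infty)$, inequality \eqref{eq:contraction} holds with $|\gamma|-1$ in place of $|\gamma|$. The rest of the proof needs only that $\beta$ be finite above the threshold, and this follows from $|\gamma|\le2(|\gamma|-1)$.

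\begin{thebibliography}{99}

\bibitem{AFF} I. Armend\'ariz, P. A. Ferrari and N. Frevenza. Gibbs measures over permutations of point processes with low density. arXiv:1904.03952, 2019.

\bibitem{AFGL} I. Armend\'ariz, P. A. Ferrari, P. Groisman and F. Leonardi. Finite cycle Gibbs measures on permutations of $\Zd$. \emph{J. Stat. Phys.} 158, 2015. arXiv:1407.6542.

\bibitem{BGKNT} M. Bayati, D. Gamarnik, D. Katz, C. Nair and P. Tetali. Simple deterministic approximation algorithms for counting matchings. \emph{Proc. 39th ACM Symposium on Theory of Computing}, 2007.

\bibitem{Betz} V. Betz. Random permutations of a regular lattice. \emph{J. Stat. Phys.} 155:1222--1248, 2014.

\bibitem{BT} V. Betz and L. Taggi. Scaling limit of a self-avoiding walk interacting with spatial random permutations. arXiv:1612.07234, 2016.

\bibitem{BR} M. Biskup and T. Richthammer. Gibbs measures on permutations over one-dimensional discrete point sets. \emph{Ann. Appl. Probab.} 25, 2015. arXiv:1310.0248.

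\bibitem{BFP} R. Bissacot, R. Fern\'andez and A. Procacci. On the convergence of cluster expansions for polymer gases. \emph{J. Stat. Phys.} 139, 2010. arXiv:1002.3261.

\bibitem{BD} D. Blackwell and L. E. Dubins. An extension of Skorohod's almost sure representation theorem. \emph{Proc. Amer. Math. Soc.} 89:691--692, 1983.

\bibitem{FFG} R. Fern\'andez, P. A. Ferrari and N. L. Garcia. Loss network representation of Peierls contours. \emph{Ann. Probab.} 29:902--937, 2001.

\bibitem{Feynman} R. P. Feynman. Atomic theory of the $\lambda$ transition in helium. \emph{Phys. Rev.} 91:1291--1301, 1953.

\bibitem{GRU} D. Gandolfo, J. Ruiz and D. Ueltschi. On a model of random cycles. \emph{J. Stat. Phys.} 129:663--676, 2007.

\bibitem{Georgii} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, 1988.

\bibitem{GK} C. Gruber and H. Kunz. General properties of polymer systems. \emph{Comm. Math. Phys.} 22:133--161, 1971.

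\bibitem{SYZ} R. Song, Y. Yin and J. Zhao. Counting hypergraph matchings up to uniqueness threshold. arXiv:1503.05812, 2015.

\bibitem{Weitz} D. Weitz. Counting independent sets up to the tree threshold. \emph{Proc. 38th ACM Symposium on Theory of Computing}, 2006.

\end{thebibliography}

\end{document}
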